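\documentclass[11pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[]{Indefinite theta functions and sums of any number of triangular numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11F37, 11E25}

\begin{abstract}
Matsusaka and Suzuki wrote the $4m^2$-th power of the generating function $\triangle(q)$ of triangular numbers as an indefinite theta function in $2m$ variables. We embed their identity in a closed two-parameter family, which covers the exponents $n^2$ and $n(n+1)$ for every $n$, and we give a version with complex parameters. We then prove that every power $\triangle(q)^N$ with $N\ge3$ is an indefinite theta function with a spherical polynomial, in three variables for odd $N$ and in four for even $N$. We determine the least possible number of variables for every $N$.
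\end{abstract}

\maketitle

\section{Introduction}

Let $t_N(n)$ and $r_N(n)$ count the representations of $n$ as an ordered sum of $N$ triangular numbers and of $N$ squares. With $q=e^{2\pi i\tau}$, their generating functions are the $N$-th powers of
\[
\triangle(q)\coloneqq\sum_{n\ge0}q^{\frac{n(n+1)}2},\qquad \theta(\tau)\coloneqq\sum_{n\in\Z}q^{n^2}.
\]
Formulas going back to Legendre and Jacobi express $t_N(n)$ as a divisor sum for $N=2,4,6,8$; see \cite{ORW}. Kac and Wakimoto \cite{KW} found infinite families of such formulas by means of affine Lie superalgebras. Their conjectures for $N=4m^2$ and $N=4m(m+1)$ were proved by Milne \cite{Milne} and Zagier \cite{Z00}, and Rosengren \cite{Ros} extended them to even exponents of the form $4m^2/d$ and $4m(m+1)/d$.

Matsusaka and Suzuki \cite{MS1,MS2} studied identities of this kind as indefinite theta functions with spherical polynomials. Here a polynomial is \emph{spherical} if it is homogeneous and killed by the Laplacian of the quadratic form. Put
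\[
W_m\coloneqq\prod_{1\le i<j\le m}\bigl((x_i-y_i)^2-(x_j-y_j)^2\bigr)\bigl((x_i+y_i)^2-(x_j+y_j)^2\bigr).
\]

\begin{theorem}[{Matsusaka--Suzuki \cite[Theorem 1.2]{MS2}}]\label{thm:MS}
If $m\ge1$, then
\[
q^{\frac{m^2}2}\triangle(q)^{4m^2}=\frac{2^m(2m)!}{\prod_{j=1}^m(2j)!^2}\sum_{x_j,y_j\in\frac12+\Z_{\ge0}}W_m\prod_{j=1}^m(x_j+y_j)\cdot q^{2\sum_jx_jy_j}.
\]
\end{theorem}

The exponent is an even square, and the number of variables grows with it. This article removes both restrictions. We begin with closed formulas. For $n\ge0$ and $r=\lfloor n/2\rfloor$, let
\[
V_n(Z_1,\dots,Z_r)\coloneqq\det\left(\frac{Z_j^{n-2i}}{(n-2i)!}\right)_{1\le i,j\le r}
=\frac{\prod_jZ_j^{n-2r}\prod_{i<j}(Z_i^2-Z_j^2)}{\prod_{j=1}^r(n-2j)!}.
\]
This is a multiple of the product of the positive roots of $\mathfrak{so}(n)$, so it is harmonic. Let $\eta$ be Dedekind's eta function.

\begin{theorem}\label{thm:closed}
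Let $a,b$ be integers with $0\le a\le b+1$. Put $m=\lfloor a/2\rfloor$, $p=\lfloor(b+1)/2\rfloor$, and $h=b-a+2$. Then
\[
q^{\frac{ab}8}\triangle(q)^{ab}\,\eta(2\tau)^{\frac{(h-1)(h-2)}2}
=\frac1{m!}\sum_{\vec Y,\vec k}(-1)^{h\sum_jk_j}\,2^{\#\{j\,\mid\,Y_j>0\}}\,V_{b+1}(\vec X)V_a(\vec Y)\,q^{(\sum_jX_j^2-\sum_jY_j^2)/h},
\]
where $Y_1,\dots,Y_m$ run over the non-negative elements of $\frac a2+\Z$, $\vec k$ runs over $\Z_{\ge0}^m\times\Z^{p-m}$, and
\[
X_j\coloneqq\begin{cases}Y_j+\frac h2+hk_j&\text{if }1\le j\le m,\\ \frac b2+1-j+hk_j&\text{if }m<j\le p.\end{cases}
\]
\end{theorem}

The right-hand side is a theta function of signature $(p,m)$ with a spherical polynomial, and every signature with $p\ge m$ occurs. The eta factor disappears exactly when $a=b$ or $a=b+1$. This gives $\triangle(q)^{n^2}$ and $\triangle(q)^{n(n+1)}$ for all $n$. With $X_j=x_j+y_j$ and $Y_j=|x_j-y_j|$, the case $a=b=2m$ is Theorem~\ref{thm:MS}, and the case $a=b=2m+1$ is the following family of half-integral weight.

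\begin{corollary}
If $m\ge1$, then
\[
q^{\frac{(2m+1)^2}8}\triangle(q)^{(2m+1)^2}=\frac{2^m}{m!\prod_{j=1}^{2m}j!}\sum_{\substack{z,y_j\in\frac12+\Z_{\ge0}\\x_j\in\Z,\ x_j>y_j}}W_m\prod_{j=1}^m(x_j-y_j)\bigl((x_j+y_j)^2-z^2\bigr)\cdot q^{\frac{z^2}2+2\sum_jx_jy_j}.
\]
\end{corollary}

The case $(a,b)=(2m+1,2m)$ of Theorem~\ref{thm:closed} is the Kac--Wakimoto identity treated in \cite{MS1}, and the cases $a\le1$ are specializations of Macdonald's identities \cite{Mac}. We expect that the other cases can also be extracted from the denominator identities of Gorelik \cite{Gor} and Reif \cite{Reif}. Our proof does not use them. Like Rosengren's, it evaluates a determinant of elliptic functions.

The parameters can be made complex, in the spirit of the Nekrasov--Okounkov formula \cite{NO}. For a partition $\lambda$ with conjugate $\lambda'$, set
\[
o_\lambda(a)\coloneqq\prod_{(i,j)\in\lambda}\frac{a+c_\lambda(i,j)}{\lambda_i+\lambda_j'-i-j+1},\qquad
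c_\lambda(i,j)\coloneqq\begin{cases}\lambda_i+\lambda_j-i-j&\text{if }i\ge j,\\ i+j-2-\lambda_i'-\lambda_j'&\text{if }i<j,\end{cases}
\]
and $sp_\lambda(b)\coloneqq(-1)^{|\lambda|}o_{\lambda'}(-b)$. These are the polynomials of El Samra and King \cite{EK} for the dimensions of the irreducible representations of $\mathrm O(a)$ and $\mathrm{Sp}(b)$.

\begin{theorem}\label{thm:complex}
For all $a,b\in\C$, the following identity of formal power series holds:
\[
\triangle(q)^{ab}\prod_{n\ge1}(1-q^{2n})^{\frac{(a-b)(a-b-1)}2}=\sum_\lambda o_\lambda(a)\,sp_\lambda(b)\,q^{|\lambda|}.
\]
In particular, $t_N(n)=\sum_{|\lambda|=n}o_\lambda(\sqrt N)\,sp_\lambda(\sqrt N)$ for every $N$.
\end{theorem}

For integers $a,b$ as in Theorem~\ref{thm:closed} with $b$ even, Weyl's dimension formula matches the partitions having at most $m$ parts with the terms $\vec k=0$ there, through $Y_j=\lambda_j+a/2-j$.

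We turn to the number of variables. One ternary quadratic form is enough for all odd exponents.

\begin{theorem}\label{thm:ternary}
Let $N=2k+1\ge3$, and let $\chi=\bigl(\frac{(-1)^k8}{\cdot}\bigr)$ be the Kronecker symbol. There is a polynomial $f_N\in\Q[x,y,z]$, spherical of degree $k-1$ for the form $xy+2z^2$, such that for every $n\in\Z$,
\begin{align}
2^Nt_N(n)&=\sum_{xy+2z^2=8n+N}\chi(y)f_N(x,y,z),\label{eq:odd}\\
2^{N+1}t_{N+1}(n)&=\sum_{xy+2z^2+w^2=8n+N+1}\chi(y)f_N(x,y,z),\label{eq:even}\\
r_N(n)&=\#\{z\in\Z\mid z^2=2n\}+\sum_{xy+2z^2=4n}\chi(y)f_N(x,y,z).\label{eq:sq}
\end{align}
The sums run over $x,y\in\Z_{>0}$, $z\in\Z$, and odd $w\in\Z$.
\end{theorem}

For example, $f_9=\frac2{11}(x^3+y^3-2x^2y+16xz^2)$. In general $f_N$ is found by solving a non-singular system of $\lfloor N/4\rfloor$ linear equations. We have no closed formula for it.

To state the optimality, we define a \emph{theta series of rank $r$ and weight $\kappa$} to be an absolutely convergent series
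\[
\sum_{\mathbf x\in\Z^r\cap\mathcal C}\phi(\mathbf x)f(\mathbf x)q^{Q(\mathbf x)},
\]
where $Q$ is a non-degenerate rational quadratic form, $\mathcal C$ is a polyhedral cone, $\phi$ is periodic, and $f$ is a homogeneous polynomial of degree $\kappa-r/2$. The series need not be modular, and $f$ need not be spherical. The usual relation between weight and degree is part of the definition, and it forces $r\equiv2\kappa\pmod2$.

\begin{theorem}\label{thm:rank}
The least $r$ such that $q^{N/8}\triangle(q)^N$ is a linear combination of theta series of weight $N/2$ and rank at most $r$ is
\[
\begin{cases}1&\text{if }N=1,\\2&\text{if }N=2,4,6,8,10,\\3&\text{if $N\ge3$ is odd},\\4&\text{if $N\ge12$ is even}.\end{cases}
\]
\end{theorem}

Thus the $2m$ variables of Theorem~\ref{thm:MS} can be replaced by four for every $m\ge2$, and not by fewer. When $8\mid N$, formulas in four variables were already known: they were conjectured by Chan and Chua \cite{CC} and proved by Tasaka \cite{Tas}, building on Imamo\u{g}lu and Kohnen \cite{IK}. The main case of Theorem~\ref{thm:ternary} is that of odd exponents, from which the even case follows at once.

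The proof uses Rankin's method as in Kohnen--Zagier \cite{KZ} and \cite{IK}. The closest earlier result is that of Kayath, Lane, Neifeld, Ni, and Xue \cite{KLNNX}. They showed that similar Rankin--Cohen brackets span the part of Kohnen's plus space on which a twisted central $L$-value is non-zero. We need the whole space of level $4$, and for this we prove that one fixed Shimura lift is injective on it. That step uses reduction modulo $2$, an idea which Jin \cite{Jin} and the preprints \cite{Prop} apply to the non-vanishing of central $L$-values of level one. The lower bound in Theorem~\ref{thm:rank} for even $N$ rests on a theorem of Varma \cite{Var}.

Section~\ref{sec:closed} contains the proofs of Theorems~\ref{thm:closed} and~\ref{thm:complex}. In Section~\ref{sec:ternary} we construct a basis of the modular forms of half-integral weight on $\Gamma_0(4)$ from theta functions of signature $(2,1)$. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:ternary} and~\ref{thm:rank}.

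\section{Indefinite theta functions of signature $(p,m)$}\label{sec:closed}

Keep the notation of Theorem~\ref{thm:closed}, and write $R_{a,b}$ for its right-hand side. Put
\[
l\coloneqq p-m,\qquad\alpha\coloneqq a-2m,\qquad\beta\coloneqq b+1-2p,
\]
so that $\alpha,\beta\in\{0,1\}$ and $h=2l+1+\beta-\alpha$. We abbreviate $T\coloneqq q^{1/8}\triangle(q)=\eta(2\tau)^2/\eta(\tau)$ and $H\coloneqq\eta(2\tau)$. By analytic continuation we may assume that $q=e^{-t}$ with $t>0$.

\subsection{A determinant}

Let $C_\epsilon(z)\coloneqq e^z+(-1)^\epsilon e^{-z}$, and define
\begin{align*}
K(u,v)&\coloneqq\sum_{\substack{Y\in\frac a2+\Z\\Y\ge0}}\sum_{k\ge0}w_Y(-1)^{hk}C_\beta(Xu)C_\alpha(Yv)q^{(X^2-Y^2)/h},&X&=Y+\tfrac h2+hk,\\
\theta_j(u)&\coloneqq\sum_{k\in\Z}(-1)^{hk}C_\beta(Xu)q^{X^2/h},&X&=\tfrac b2+1-j+hk,
\end{align*}
where $m<j\le p$, $w_0=1/2$, and $w_Y=1$ for $Y>0$. The first series converges absolutely for $|u|+|v|<t$. The numbers $b/2+1-j$ are distinct and lie strictly between $0$ and $h/2$, so the $l$ functions $\theta_j$ are linearly independent. Set
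\[
D\coloneqq\det\bigl(K(u_i,v_1),\dots,K(u_i,v_m),\theta_{m+1}(u_i),\dots,\theta_p(u_i)\bigr)_{1\le i\le p}.
\]

\begin{lemma}\label{lem:coeff}
The coefficient of $\prod_iu_i^{b+1-2i}\prod_jv_j^{a-2j}$ in $D$ is $2^pR_{a,b}$.
\end{lemma}

\begin{proof}
Expand each column of $D$ as a series. The coefficient of the given monomial in $\det(C_\beta(X_ju_i))\prod_jC_\alpha(Y_jv_j)$ is $2^{p+m}V_{b+1}(\vec X)\prod_jY_j^{a-2j}/(a-2j)!$. Since $V_{b+1}$ is alternating, averaging over the permutations of the $m$ pairs $(X_j,Y_j)$ replaces the last product by $V_a(\vec Y)/m!$.
\end{proof}

To evaluate $D$, we use the Jacobi theta functions
\[
\vartheta(u)\coloneqq\sum_{n\in\frac12+\Z}q^{\frac{n^2}2}e^{nu},\qquad
\vartheta_1(u)\coloneqq\sum_{n\in\Z}(-1)^nq^{(n+\frac12)^2}e^{(n+\frac12)u},\qquad
\vartheta_4(u)\coloneqq\sum_{n\in\Z}(-1)^nq^{n^2}e^{nu}.
\]
Their zeros are simple. Modulo $\Lambda\coloneqq2t\Z+2\pi i\Z$, they lie at $\pi i$ and $t+\pi i$ for $\vartheta$, at $0$ for $\vartheta_1$, and at $t$ for $\vartheta_4$. Write $\dot G\coloneqq q\frac{d}{dq}\log G$. The classical values at $u=0$ and termwise differentiation give
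\begin{equation}\label{eq:taylor}
\begin{gathered}
\vartheta(u)=2T\bigl(1+\dot Tu^2+\cdots\bigr),\qquad\vartheta_1(u)=H^3u\bigl(1+\tfrac12\dot Hu^2+\cdots\bigr),\\
\vartheta_4(u)=H^3T^{-2}\bigl(1+(\tfrac32\dot H-\dot T)u^2+\cdots\bigr).
\end{gathered}
\end{equation}
Put $S\coloneqq\vartheta_1/\vartheta_4$, $s\coloneqq S^2$, and $\omega\coloneqq\vartheta\vartheta_4^{h-2}$. Then $S'(0)=T^2$, and $s$ is an even elliptic function of order $2$ for $\Lambda$, with its pole at $t$. Completing squares shows that
\begin{equation}\label{eq:shift}
S(t-v)=S(v)^{-1},\qquad\omega(t-v)=e^{h(t/4-v/2)}\omega(v)S(v)^{h-2}.
\end{equation}

\begin{lemma}\label{lem:elliptic}
The functions $\theta_j$ form a basis of the space $\mathcal T$ spanned by $\omega S^\beta s^n$, $0\le n<l$. For generic $v$, as a function of $u$,
\[
K(u,v)\equiv\mu(v)\,\frac{\omega(u)S(u)^\beta s(u)^l}{1-s(u)s(v)}\pmod{\mathcal T},\qquad\mu(v)\coloneqq\frac{2S'(v)S(v)^\alpha}{\omega(v)}.
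\]
\end{lemma}

\begin{proof}
The series $\varphi(z)\coloneqq\sum_Yw_Ye^{-Yz}$ equals $\frac12\coth\frac z2$ if $\alpha=0$ and $(2\sinh\frac z2)^{-1}$ if $\alpha=1$. It is odd and has residue $1$ at $0$. Sum over $Y$ in $K$, and replace $k$ by $-1-k$ in the terms coming from $e^{-Xu}$. As $h+1+\alpha+\beta$ is even, we obtain
\begin{equation}\label{eq:appell}
K(u,v)=\sum_{k\in\Z}(-1)^{hk}e^{-htr^2/4+hru/2}\bigl(\varphi(rt-u-v)+(-1)^\alpha\varphi(rt-u+v)\bigr),\qquad r=2k+1.
\end{equation}
Thus $K(\cdot,v)$ is meromorphic on $\C$, with at most simple poles at $t\pm v+\Lambda$. Each of $K(\cdot,v)$, $\theta_j$, and $\omega S^\beta$ satisfies
\[
G(-u)=(-1)^\beta G(u),\qquad G(u+2\pi i)=(-1)^bG(u),\qquad G(u+2t)=(-1)^he^{h(u+t)}G(u).
\]
Hence the quotients of $K(\cdot,v)$ and $\theta_j$ by $\omega S^\beta$ are even elliptic functions, that is, rational functions of $s$.

Such functions have even order at each half-period. The denominator $\omega S^\beta$ has at most simple zeros at $0$, $\pi i$, $t+\pi i$, and it has order $2l-1-\alpha$ at $t$. So the quotients are regular at the first three points and are $O(s^{l-1})$ as $s\to\infty$. For $\theta_j$, the quotient is therefore a polynomial of degree less than $l$, which proves the first claim. For $K$, there may also be a simple pole at $s=1/s(v)$, so the congruence holds with some $\mu(v)$.

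By \eqref{eq:appell} and \eqref{eq:shift}, comparing residues at $u=t-v$ gives
\[
-e^{h(t/4-v/2)}=-\mu(v)\,e^{h(t/4-v/2)}\omega(v)S(v)^{1-\alpha}/s'(v),
\]
which is the stated value of $\mu(v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}

Lemma~\ref{lem:elliptic} and column operations yield
\begin{equation}\label{eq:D}
D=\delta\prod_i\omega(u_i)S(u_i)^\beta\prod_j\mu(v_j)\cdot\det\left(\Bigl(\frac{s(u_i)^l}{1-s(u_i)s(v_j)}\Bigr)_{j=1}^m,s(u_i)^{l-1},\dots,s(u_i)^0\right)_{1\le i\le p}.
\end{equation}
Here $\delta\ne0$ is the determinant of the change of basis in $\mathcal T$, and $\delta=1$ if $l=0$. It depends only on $q,l,\alpha,\beta$. Expanding the geometric series, we see that the part of lowest degree in the $s(u_i)$ and $s(v_j)$ of the last determinant is
\[
\prod_{i<j}\bigl(s(u_i)-s(u_j)\bigr)\prod_{i<j}\bigl(s(v_i)-s(v_j)\bigr).
\]
Since $S(u)=T^2u+\cdots$, Lemma~\ref{lem:coeff} gives
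\[
R_{a,b}=\delta\,(\omega(0)/2)^l\,T^{2p(p-1+\beta)+2m(m+\alpha)}.
\]
Replacing $(a,b)$ by $(a+2,b+2)$ fixes $h,l,\alpha,\beta$, and it increases both $ab$ and this exponent of $T$ by $2(a+b+2)$. It therefore suffices to treat $m=0$, that is, $a\in\{0,1\}$.

In this case \eqref{eq:taylor} and \eqref{eq:D} show that
\[
D=2^pR_{a,b}\prod_iu_i^\beta\prod_{i<j}(u_i^2-u_j^2)\cdot\Bigl(1+\gamma\sum_iu_i^2+\cdots\Bigr),
\]
where
\[
\gamma=\dot T+(h-2)\bigl(\tfrac32\dot H-\dot T\bigr)+(b-1)(\dot T-\dot H)=a\dot T+\tfrac12(b-3a+2)\dot H.
\]
The series $D$ satisfies the heat equation $hq\,\partial_qD=\sum_i\partial_{u_i}^2D$. As $V_{b+1}$ is harmonic, the Laplacian of $V_{b+1}(\vec u)\sum_iu_i^2$ is $(2p+4\deg V_{b+1})V_{b+1}=b(b+1)V_{b+1}$. Hence, for both $a=0$ and $a=1$,
\[
\dot R_{a,b}=\frac{b(b+1)}h\gamma=ab\,\dot T+\frac{(h-1)(h-2)}2\dot H.
\]
So the two sides of the theorem agree up to a constant factor. The leading term of $R_{a,b}$ comes from $\vec k=0$, and its coefficient is $V_{b+1}(\frac b2,\frac b2-1,\dots,\frac b2+1-p)=1$. The factor is therefore $1$. \qed

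\subsection{Proof of Theorem~\ref{thm:complex}}

Let $s_\lambda$ be the Schur functions and $\mathsf p_r$ the power sums in $x_1,x_2,\dots$. Littlewood's identities (see \cite{KT}) state that
\[
\sum_\lambda o_\lambda(a)s_\lambda=\frac{\prod_{i\le j}(1-x_ix_j)}{\prod_i(1-x_i)^a},\qquad
\sum_\lambda sp_\lambda(b)s_\lambda=\frac{\prod_{i<j}(1-x_ix_j)}{\prod_i(1-x_i)^b}.
\]
In each degree they hold for large even $a$ and $b$, and hence for all $a,b\in\C$. The right-hand sides are
\[
\prod_{r\ge1}\exp\frac{a_r\mathsf p_r-\mathsf p_r^2/2}r\qquad\text{and}\qquad\prod_{r\ge1}\exp\frac{b_r\mathsf p_r-\mathsf p_r^2/2}r,
\]
where $(a_r,b_r)=(a,b)$ for odd $r$ and $(a_r,b_r)=(a-1,b+1)$ for even $r$.

Replace $x_i$ by $qx_i$ in the first series and take the Hall inner product with the second. The result is the sum $\Sigma$ in the theorem. Monomials in the power sums are orthogonal, and $\prod_r(\mathsf p_r/\sqrt r)^{n_r}$ has squared norm $\prod_rn_r!$. So the inner product factors over $r$. Each factor is given by Mehler's formula: if $e^{xz-z^2/2}=\sum_n\mathrm{He}_n(x)z^n/n!$, then
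\[
\sum_{n\ge0}\mathrm{He}_n(x)\mathrm{He}_n(y)\frac{\rho^n}{n!}=\frac1{\sqrt{1-\rho^2}}\exp\left(\frac{xy\rho}{1+\rho}-\frac{(x-y)^2\rho^2}{2(1-\rho^2)}\right).
\]
With $L\coloneqq\sum_{n\ge1}\log(1-q^{2n})$, we get
\[
\log\Sigma=-\frac L2+\sum_{r\ge1}\frac1r\left(\frac{a_rb_rq^r}{1+q^r}-\frac{(a_r-b_r)^2q^{2r}}{2(1-q^{2r})}\right).
\]
If $(a_r,b_r)$ were $(a,b)$ for all $r$, the sum over $r$ would be $ab\log\triangle(q)+(a-b)^2L/2$. The even $r$ add the correction
\[
(a-b-1)\sum_{r\text{ even}}\frac1r\,\frac{q^r}{1-q^r}=-\frac{a-b-1}2L.
\]
Altogether, $\log\Sigma=ab\log\triangle(q)+\frac12(a-b)(a-b-1)L$. \qed

\section{Indefinite theta functions of signature $(2,1)$}\label{sec:ternary}

Fix $N=2k+1\ge3$ and $\chi$ as in Theorem~\ref{thm:ternary}, and put $d\coloneqq\lfloor k/2\rfloor-1$. Let $M(L)$ be the space of modular forms of weight $k+1/2$ on $\Gamma_0(L)$ that transform like $\theta^N$, and let $S(L)$ be its cuspidal subspace. We write $(\sum c(n)q^n)|U_r\coloneqq\sum c(rn)q^n$.

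\subsection{Modular forms of levels $4$ and $8$}

Let $F\coloneqq q\triangle(q^2)^4$. We use the following known facts.
\begin{enumerate}
\item[(F1)] The modular forms on $\Gamma_0(4)$ that transform like powers of $\theta$ make up the ring $\C[\theta,F]$, and the cusp forms of half-integral weight are the multiples of $\theta F(\theta^4-16F)$ \cite{Coh,Koh}. Thus $\dim M(4)=d+2$, and $\dim S(4)=d$ for $k\ge2$.
\item[(F2)] The operator $(g|W_4)(\tau)\coloneqq(-2i\tau)^{-k-1/2}g(-1/4\tau)$ is a unitary involution of $S(4)$. If $g\in S(4)$ has only exponents congruent to $0$ or $N$ modulo $4$, then $g|U_4=\pm2^kg|W_4$ \cite[Proposition 2]{Koh}.
\item[(F3)] Let $k\ge4$, let $t\ge1$ be squarefree, and let $g=\sum c(n)q^n\in S(4)$. There is a cusp form $\mathcal S_tg$ of weight $2k$ on $\Gamma_0(2)$ with
\[
L(\mathcal S_tg,s)=L\Bigl(s-k+1,\bigl(\tfrac{(-1)^k4t}{\cdot}\bigr)\Bigr)\sum_{n\ge1}\frac{c(tn^2)}{n^s}
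\]
\cite{Shi,Niwa}. By Deligne's bound, $c(tn^2)=O(n^{k-1/2+\varepsilon})$ for fixed $t$.
\item[(F4)] A cusp form $G$ of weight $2k$ on $\Gamma_0(2)$ with $L(G,2k-1-2\nu)=0$ for $1\le\nu\le d$ is zero (Fukuhara--Yang \cite[\S2]{FY}).
\end{enumerate}

Let $A\coloneqq\theta(4\tau)$ and $B\coloneqq2q\triangle(q^8)$ be the sums of $q^{n^2}$ over even and over odd $n\in\Z$. Write $A_r\coloneqq A(r\tau)$ and $B_r\coloneqq B(r\tau)$. We have the elementary identities
\begin{equation}\label{eq:AB}
\theta(\tau)=A+B,\qquad\theta(2\tau)^2=A^2+B^2,\qquad B^2=2A_2B_2,\qquad B^4=16F(4\tau).
\end{equation}
The monomial $A^jB^i$ begins with $2^iq^i$, and its exponents are congruent to $i$ modulo $4$. In particular, $A$ and $B$ satisfy no homogeneous polynomial relation.

\begin{lemma}\label{lem:sym}
Every element of $M(8)$ is $P(A,B)$ for a symmetric homogeneous polynomial $P$ of degree $N$. Moreover, $U_4$ maps $M(8)$ into $M(4)$.
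\end{lemma}

\begin{proof}
The group $\Gamma_0(8)$ has index $12$, so a non-zero element of $M(8)$ vanishes to order at most $N/2$ at $i\infty$. Hence $\dim M(8)\le k+1$. The forms $\theta(\tau)^{N-2i}\theta(2\tau)^{2i}$, $0\le i\le k$, lie in $M(8)$. By \eqref{eq:AB}, they are linearly independent symmetric polynomials in $A$ and $B$. Finally, $U_4$ sends $A^{N-4i}B^{4i}$ to $\theta^{N-4i}(16F)^i$ and kills the other monomials.
\end{proof}

\subsection{Spherical polynomials}

The Laplacian of $xy+2z^2$ is $2\partial_x\partial_y+\frac14\partial_z^2$. For $0\le\nu\le d$, put $j\coloneqq k-2\nu\ge2$ and
\[
P_\nu\coloneqq x^{j-1}\sum_{i=0}^\nu\gamma_i(xy)^i(2z^2)^{\nu-i},\qquad\gamma_i\coloneqq(-1)^i\binom{j+\nu-1}{\nu-i}\binom{\nu-\frac12}i.
\]
Since $2(i+1)(j+i)\gamma_{i+1}+(\nu-i)(2\nu-2i-1)\gamma_i=0$, the polynomial $P_\nu$ is spherical of degree $k-1$. So is $y^{k-1}$. For a polynomial $f$, define
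\[
\Theta[f]\coloneqq\sum_{x,y\in\Z_{>0},\ z\in\Z}\chi(y)f(x,y,z)q^{xy+2z^2}.
\]
For $j\ge2$ with $j\equiv k\pmod2$, the series
\[
E_j\coloneqq\sum_{x,y>0}\chi(y)x^{j-1}q^{xy},\qquad E_j^*\coloneqq\tfrac12L(1-j,\chi)+\sum_{x,y>0}\chi(y)y^{j-1}q^{xy}
\]
are Eisenstein series of weight $j$ and character $\chi$ on $\Gamma_0(8)$. The Fricke involution exchanges them up to non-zero constants. For odd $k$, the series $E_1^*$ is also modular. The constant term of $E_j^*$ is a non-zero rational number.

By construction, $\Theta[P_\nu]$ is the Rankin--Cohen bracket $[E_j,\theta(2\tau)]_\nu$. Both $E_j/\theta^{2j}$ and $\theta(2\tau)/\theta(\tau)$ transform under $\Gamma_0(8)$ with the character $\bigl(\frac8\cdot\bigr)$. Hence, by \cite[Theorem 7.1]{Coh},
\[
G_\nu\coloneqq\Theta[P_\nu]\qquad\text{and}\qquad G_*\coloneqq E_k^*\,\theta(2\tau)=\tfrac12L(1-k,\chi)\theta(2\tau)+\Theta[y^{k-1}]
\]
belong to $M(8)$, and $G_\nu$ is a cusp form for $\nu\ge1$.

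\subsection{Injectivity of the Shimura lift $\mathcal S_2$}

\begin{lemma}\label{lem:mod2}
Let $g=\sum c(n)q^n\in S(4)$. If $c(2n^2)=0$ for all $n$, then $c(n)=0$ for all $n\equiv2\pmod{16}$.
\end{lemma}

\begin{proof}
By (F1), the forms satisfying the hypothesis have a basis in $\Z[[q]]$, so we may assume $g\in\Z[[q]]$. The series $g_1\coloneqq\sum_{n\equiv1\,(8)}c(2n)q^n$ is a combination of quadratic twists of $g|U_2$. It is therefore a modular form with a quadratic character on $\Gamma_0(2^e)$ for some $e\ge3$ \cite[Proposition 1.5 and Lemma 3.6]{Shi}.

Suppose that $g_1\ne0$. Divide it by a power of $2$ so that it remains integral and its reduction $\bar g_1$ modulo $2$ is non-zero. The form $g_1^{2^e}$ has even weight and trivial character. Since $U_2$ halves any level divisible by $4$, the form $g_1^{2^e}|U_{2^e}$ is modular on $\Gamma_0(4)$. It has integer coefficients, so it lies in $\Z[\theta,F]$, because $\theta=1+\cdots$ and $F=q+\cdots$. Its reduction is $\bar g_1$. As $\theta\equiv1$ and $F\equiv\bar\Delta\coloneqq\sum_{n\ge0}q^{(2n+1)^2}$ modulo $2$, we obtain $\bar g_1\in\F_2[\bar\Delta]$. Only odd powers of $\bar\Delta$ occur, because $\bar g_1$ has only odd exponents.

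Nicolas and Serre \cite[Th\'eor\`eme 5.1]{NS} proved that every non-zero sum of odd powers of $\bar\Delta$ is mapped to $\bar\Delta$ by some monomial in $T_3$ and $T_5$, where $T_\ell\sum a(n)q^n=\sum(a(\ell n)+a(n/\ell))q^n$. Taking the coefficient of $q$, we find that $\bar g_1$ has a non-zero coefficient at some exponent $3^i5^j$. The congruence $3^i5^j\equiv1\pmod8$ forces $i$ and $j$ to be even. So $c(2n^2)\ne0$ for some $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:plus}
Let $g=\sum c(n)q^n\in M(8)$. If $c(n)=0$ for all $n\equiv2\pmod{16}$, then $c(n)=0$ unless $n\equiv0,N\pmod4$.
\end{lemma}

\begin{proof}
Write $g=P(A,B)$ as in Lemma~\ref{lem:sym}. The part $g_2$ of $g$ with exponents $2$ modulo $4$ is $B^2$ times a polynomial in $A$ and $B^4$. From \eqref{eq:AB},
\[
A=A_4+B_4,\qquad A_2^2=A_4^2+B_4^2,\qquad B^4=8A_4B_4(A_4^2+B_4^2).
\]
Thus $g_2=B_2A_2R(A_4,B_4)$, where $R(u,v)$ is symmetric and homogeneous of odd degree $N-2$. Let $R_+$ be the part of $R$ that is even in $v$.

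The exponents of $B_2$, $A_4$, and $B_4$ are $2$, $0$, and $4$ modulo $16$, and those of $A_2$ are divisible by $8$. So the part of $g$ with exponents $2$ modulo $8$ is $B_2\Phi$, where $\Phi\coloneqq A_2R_+(A_4,B_4)$. By hypothesis, all exponents of $\Phi$ are $8$ modulo $16$. Hence $\Phi^2$ is invariant under $\tau\mapsto\tau+1/16$, which means that
\[
(u^2+v^2)R_+(u,v)^2=(u^2-v^2)R_+(u,iv)^2.
\]
If $R_+\ne0$, then $u+iv$ has odd multiplicity on the left and even multiplicity on the right. So $R_+=0$. Then $R$ is odd in $v$, and by symmetry also in $u$. Its degree is odd, so $R=0$.

We have shown that $P$ contains no $A^{N-i}B^i$ with $i\equiv2\pmod4$. By symmetry, it contains none with $i\equiv N+2\pmod4$.
\end{proof}

\begin{proposition}\label{prop:inj}
For $k\ge4$, the map $\mathcal S_2$ is injective on $S(4)$.
\end{proposition}

\begin{proof}
The kernel consists of the forms with $c(2n^2)=0$ for all $n$, so it is stable under $U_4$. If it is non-zero, it contains an eigenvector $g=\sum c(n)q^n$ of $U_4$. By Lemmas~\ref{lem:mod2} and~\ref{lem:plus} and (F2), the eigenvalue has absolute value $2^k$. Choose $n$ with $c(n)\ne0$. Then $|c(4^rn)|=2^{kr}|c(n)|$ for all $r\ge0$, which contradicts the bound in (F3).
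\end{proof}

\subsection{A basis of theta functions}

\begin{lemma}\label{lem:rankin}
Let $1\le\nu\le d$. If $g\in S(4)$ is orthogonal to $G_\nu|U_4$, then $L(\mathcal S_2(g|W_4),2k-1-2\nu)=0$.
\end{lemma}

\begin{proof}
We normalize the Petersson product by the index of the group, so that it is invariant under $\mathrm{GL}_2^+(\Q)$. The form $g(4\tau)$ is orthogonal to $(G_\nu|U_4)(4\tau)=\frac14\sum_{r=0}^3G_\nu(\tau+r/4)$. It has period $1/4$, so it is orthogonal to $G_\nu$ itself. Now apply $\tau\mapsto-1/16\tau$. Up to non-zero constants, this sends $g(4\tau)$, $\theta(2\tau)$, $E_j$ to $g|W_4$, $\theta(2\tau)$, $E_j^*(2\tau)$, where $j=k-2\nu$. Brackets are covariant, so $g^*\coloneqq g|W_4=\sum c^*(n)q^n$ is orthogonal to $[E_j^*(2\tau),\theta(2\tau)]_\nu$.

Let $v=\operatorname{Im}\tau$, and let $\partial$ be the raising operator, which is $\frac1{2\pi i}\partial_\tau-\frac\kappa{4\pi v}$ in weight $\kappa$. A bracket is unchanged when its derivatives are replaced by powers of $\partial$ \cite[\S5]{Z08}. By Stokes' theorem, $\partial$ maps nearly holomorphic modular forms to forms orthogonal to $g^*$. So we can move all derivatives to the second factor. This produces the constant $\sum_i(-1)^i\gamma_i=\binom{k-3/2}\nu\ne0$, and hence
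\begin{equation}\label{eq:orth}
\bigl\langle E_j^*(2\tau)\,\partial^\nu\bigl(\theta(2\tau)\bigr),g^*\bigr\rangle=0.
\end{equation}

For $s>0$, consider the absolutely convergent series
\[
\mathcal E(\tau,s)\coloneqq\sum_{\sigma\in\Gamma_\infty\backslash\Gamma_0(16)}\chi(d_\sigma)(c_\sigma\tau+d_\sigma)^{-j}(\operatorname{Im}\sigma\tau)^s,
\]
where $(c_\sigma,d_\sigma)$ is the bottom row of $\sigma$. As $s\to0$, it tends to a non-zero multiple of $E_j^*(2\tau)$, with uniformly moderate growth at the cusps. This holds also for $j=2$, because $\chi$ is non-trivial \cite[\S7.2]{Miy}. In weight $1/2$, we have
\[
\partial^\nu q^n=\sum_{i=0}^\nu\binom\nu i\frac{\Gamma(\nu+\frac12)}{\Gamma(i+\frac12)}(-4\pi v)^{i-\nu}n^iq^n.
\]
Unfolding and the Chu--Vandermonde identity now show that $\langle\mathcal E(\cdot,s)\,\partial^\nu(\theta(2\tau)),g^*\rangle$ is a fixed positive multiple of
\[
\frac{\Gamma(k-\nu-\frac12+s)\,\Gamma(j+\nu+s)}{(8\pi)^s\,\Gamma(j+s)}\sum_{n\ge1}\frac{\overline{c^*(2n^2)}}{n^{2k-1-2\nu+2s}}.
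\]
Since $2k-1-2\nu\ge k+1$, the series converges absolutely for $s\ge0$ by (F3). By \eqref{eq:orth} it vanishes at $s=0$, and (F3) gives the claim.
\end{proof}

\begin{theorem}\label{thm:basis}
The forms $G_*|U_4$ and $G_\nu|U_4$, $0\le\nu\le d$, are a basis of $M(4)$.
\end{theorem}

\begin{proof}
These $d+2$ forms lie in $M(4)$ by Lemma~\ref{lem:sym}, and only $G_*|U_4$ has a non-zero constant term. This settles $k=1$, so let $k\ge2$.

If $d\ge1$ and $g\in S(4)$ is orthogonal to $G_\nu|U_4$ for $1\le\nu\le d$, then $\mathcal S_2(g|W_4)=0$ by Lemma~\ref{lem:rankin} and (F4). Proposition~\ref{prop:inj} gives $g=0$. So these $d$ cusp forms are a basis of $S(4)$.

It remains to see that $G_0|U_4\notin S(4)$. The coefficients of $E_k$ are multiplicative and positive at prime powers, hence positive. The term $z=0$ therefore shows that the coefficient of $q^{2^r}$ in $G_0|U_4$ is at least $2^{r(k-1)}$. For $k\ge3$, this violates Hecke's bound $O(n^{k/2+1/4})$ for cusp forms. For $k=2$, we have $S(4)=0$.
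\end{proof}

\section{Proofs of Theorems~\ref{thm:ternary} and~\ref{thm:rank}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:ternary}}

By Theorem~\ref{thm:basis}, there is a unique linear combination $G$ of $G_*,G_0,\dots,G_d$ with $G|U_4=\theta^N$. Its coefficients are rational, because all these series are. Comparing constant terms, we find
\[
G=\theta(2\tau)+\Theta[f_N],\qquad f_N=\frac{2y^{k-1}}{L(1-k,\chi)}+\sum_{\nu=0}^da_\nu P_\nu,\qquad a_\nu\in\Q.
\]
The equation $G|U_4=\theta^N$ is exactly \eqref{eq:sq}.

Write $G=P(A,B)$ as in Lemma~\ref{lem:sym}. The part of $G$ with exponents divisible by $4$ is $\theta(4\tau)^N=A^N$. Thus the terms of $P$ whose degree in $B$ is divisible by $4$ add up to $A^N$. Since $P$ is symmetric, the terms whose degree in $A$ is divisible by $4$ add up to $B^N$. In other words, the part of $G$ with exponents $N$ modulo $4$ is $B^N=2^Nq^N\triangle(q^8)^N$. As $\theta(2\tau)$ has no odd exponents, this proves \eqref{eq:odd}. Multiplying by $B=\sum_{w\text{ odd}}q^{w^2}$ gives \eqref{eq:even}. \qed

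\medskip

By (F1), an element of $M(4)$ is determined by its coefficients at $n=0,\dots,d+1$. So the equations \eqref{eq:sq} for $1\le n\le\lfloor N/4\rfloor$ determine the $a_\nu$. The first cases are
\begin{gather*}
f_3=2,\qquad f_5=2(x-y),\qquad f_7=\tfrac23(x^2-y^2),\\
f_9=\tfrac2{11}(x^3+y^3-2x^2y+16xz^2),\qquad f_{11}=\tfrac2{57}(x^4+y^4-21x^3y+252x^2z^2),\\
f_{13}=\tfrac2{361}(x^5-y^5)+\tfrac{451}{361}(x^4y-x^3y^2-16x^3z^2+24x^2yz^2-32xz^4).
\end{gather*}

\subsection{Proof of Theorem~\ref{thm:rank}}

The case $N=1$ is clear. For $N=2,4,6,8,10$, rank $2$ is attained by the classical formulas, which involve only divisor sums and, for $N=10$, a binary theta series \cite{ORW}. The other upper bounds are \eqref{eq:odd} and \eqref{eq:even}.

For the lower bounds, rescale to $G\coloneqq q^N\triangle(q^8)^N=\sum c(n)q^n$. A theta series of rank $1$ is supported on one square class. For $N\ge2$, the support of $G$ contains $w^2+N-1$ for all odd $w$, so it meets infinitely many square classes. Indeed, every odd prime $\ell\nmid N-1$ modulo which $1-N$ is a square divides some such number exactly once. This excludes rank $1$. By parity, it remains to exclude rank $2$ for even $N\ge12$.

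Let $\kappa=N/2$, and write $G$ as an Eisenstein series plus $\sum_{g,i}\lambda_{g,i}\,g(2^i\tau)$, where $g=\sum a_g(n)q^n$ runs over newforms of weight $\kappa$ and level dividing $16$. Varma \cite{Var} proved that for even $N\ge12$, the form $\theta^N$ is not a linear combination of Eisenstein series and cusp forms with complex multiplication. Up to a constant, $\theta^N$ is obtained from $G$ by the Fricke involution of level $16$ followed by $\tau\mapsto\tau+1/2$. Both operations preserve such combinations. Hence $\lambda_{g_0,i}\ne0$ for some $g_0$ without complex multiplication. Take the least such $i$ for this $g_0$.

Suppose that $G$ is a combination of theta series of rank $2$. Each anisotropic form that occurs is rationally equivalent to a multiple of the norm form of a quadratic field. It represents no integer that is divisible exactly once by a sufficiently large inert prime. The primes $\ell$ with $a_{g_0}(\ell)=0$ have density zero \cite{Ser}. So we can choose distinct odd primes $\ell_1,\dots,\ell_e$ with $a_{g_0}(\ell_j)\ne0$ such that, for $n_0\coloneqq2^i\ell_1\cdots\ell_e$ and every large prime $\ell$, no anisotropic form contributes to $c(n_0\ell)$.

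An isotropic form is $Q=\gamma L_1L_2$ with $\gamma\in\Q^\times$ and integral linear forms $L_1,L_2$. For large $\ell$, a solution of $Q(\mathbf x)=n_0\ell$ has $(L_1,L_2)=(u\ell,u')$ or $(u,u'\ell)$, with integers $u,u'$ satisfying $uu'=n_0/\gamma$. Each of these finitely many points $\mathbf x$ is an affine function of $\ell$. Its integrality and the value $\phi(\mathbf x)$ are periodic in $\ell$, and its membership in $\mathcal C$ is eventually constant. Therefore $c(n_0\ell)$ is a polynomial in $\ell$ with periodic coefficients, for large primes $\ell$.

The same is true of the contribution of the Eisenstein series, and hence of the cuspidal contribution. The latter equals $\sum_g\mu_ga_g(\ell)$, where the $\mu_g$ do not depend on $\ell$ and $\mu_{g_0}=\lambda_{g_0,i}\prod_ja_{g_0}(\ell_j)\ne0$. The numbers $b_g(\ell)\coloneqq a_g(\ell)\ell^{(1-\kappa)/2}$ are bounded by Deligne's theorem, so
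\[
\sum_g\mu_gb_g(\ell)=\psi(\ell)+O(\ell^{-1/2})
\]
for some periodic function $\psi$. Multiply by $\overline{b_{g_0}(\ell)}\,\ell^{-s}$, sum over large primes, and let $s\to1^+$. In the analytic normalization, $L(s,g\times\bar g_0)$ has a simple pole at $s=1$ if $g=g_0$, and it is finite and non-zero there otherwise. The $L$-functions of the Dirichlet twists of $\bar g_0$ are also finite and non-zero at $s=1$. So the left-hand side gives $\mu_{g_0}\log\frac1{s-1}+O(1)$, while the right-hand side stays bounded. This contradiction proves the theorem. \qed

\end{document}
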